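\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ma}{\mathfrak a}
\newcommand{\uu}{\mathfrak u}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[Prolongation with non-constant symbol]{Prolongation of frame bundles and flag structures with non-constant symbol}
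\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58A30, 53C10, 53C17}

\begin{abstract}
Doubrov and Zelenko extended the Tanaka prolongation to quasi-principal frame bundles and to flag structures with constant symbols. We remove the constancy and compatibility assumptions. For an arbitrary subbundle of frames or of flags on a filtered manifold, we construct a canonical frame near every point at which a Tanaka prolongation, computed at this one point, is finite dimensional. The dimension of the prolongation may jump at the point. For analytic fibers, neither the hypothesis nor the dimension of the resulting bundle can be improved. A second construction gives a global frame for all structures of finite type at once. The remaining regularity assumption, constancy of the growth vector, cannot be dropped for distributions. It can be dropped for sub-Riemannian structures.
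\end{abstract}
\maketitle

\section{Introduction}

\subsection{Flag structures and constancy of symbols}
A \emph{flag structure} is a bracket generating distribution $\Delta$ together with a submanifold $\mathcal Y^\gamma$ of a flag variety of each space $\Delta(\gamma)$. Such structures appear when a differential equation is linearized along its solutions, or a distribution or a sub-Riemannian metric along its extremals. Doubrov and Zelenko \cite{DZ12} treat them in two steps. The moving frames of the submanifolds $\mathcal Y^\gamma$ give a bundle $P$ of frames, which need not be principal, and this bundle is then prolonged. Their main theorem \cite[\S2, Theorem 3]{DZ12} extends that of Tanaka \cite{Ta}. It says that if $P$ is \emph{quasi-principal} of type $(\mm,\mg^0)$ and the Tanaka prolongation $\uu(\mm,\mg^0)$ is finite dimensional, then a tower of affine bundles over $P$, of dimension $\dim\uu(\mm,\mg^0)$, carries a canonical frame.

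Being quasi-principal is a constancy assumption. The Tanaka symbol $\mm$ of $\Delta$ must be the same at all points. So must the graded spaces associated with the tangent spaces to the fibers of $P$, taken with respect to an auxiliary filtration compatible with $\mm$. For flag structures one also needs a constant flag symbol. These conditions often fail. Tanaka symbols have moduli, and flag symbols change at inflection points. The dimension of the prolongation can change too: for distributions with growth vector $(2,3,5,6)$ it is $8$ at elliptic and hyperbolic points and $11$ at parabolic ones \cite{AK}.

\subsection{Earlier work on non-constant symbols}
The treatments of Tanaka theory in \cite{Mo93,AD,HM} assume a constant symbol. An extension to non-constant symbols is described as possible in \cite{DZ16} and in \cite{HM}, where Morimoto's method \cite{Mo83} for varying structure groups is proposed for it. Kruglikov \cite{Kr} bounds the dimension of the symmetry algebra by that of the pointwise prolongations. His prolongation bundles are smooth where these have locally constant dimensions, and may be singular elsewhere.

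The closest results are the generalized Tanaka prolongation of Hong and Hwang \cite{HH} and the theorem of Doubrov and Zelenko \cite[\S3]{DZ26} based on it. The latter gives a canonical frame for a non-degenerate generalized pseudo-product structure whose symbol may vary, provided that every component of the prolongation has the same dimension at all points. One meets this condition by discarding the points where a dimension jumps.

\subsection{Results and method}
We make no assumption on how the symbol, or the dimension of its prolongation, varies, and no assumption on the shape of the fibers. Theorem \ref{main} gives a canonical frame near every point of finite type. Theorem \ref{sharp} shows that its hypothesis and its dimension are optimal when the fiber is analytic. Theorem \ref{global} is a global version. One would also like to drop constancy of the growth vector. Theorem \ref{singular} shows that this is impossible for distributions and possible for sub-Riemannian structures. We do not claim that the frames are Cartan connections.

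The proof normalizes the weighted Taylor series of the structure function of a frame field, degree by degree, in the manner of Chern and Moser \cite{CM}. In each degree the linear part of the problem depends only on the symbol at the given point. A normalization condition complementary to the image of this linear map at one symbol stays transversal to it at all nearby symbols, and transversality is enough. This develops an idea of \cite{DZ12}, where the normalization conditions and identifying spaces are chosen for the associated graded objects. We also use weighted jets as in \cite{Mo93,Kr}, and slices as in the method of moving frames \cite{FO}.

The results are stated in section \ref{results} and applied in section \ref{appl}. Sections \ref{jets}--\ref{proofs} contain the proofs of the main theorems.

\section{Structures on filtered manifolds and main results}\label{results}

\subsection{Frames and structures}
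All objects are real and smooth. A \emph{filtered manifold} is a manifold $M$ with subbundles $\Delta^{-1}\subset\dots\subset\Delta^{-\mu}=TM$ such that $[\Delta^i,\Delta^j]\subset\Delta^{i+j}$. An example is the weak derived flag of a bracket generating distribution with constant growth vector. The graded Lie algebra $\mm(x)=\gr T_xM$ is the \emph{Tanaka symbol} at $x$. It need not be generated by its component of degree $-1$.

Fix a graded space $V=\bigoplus_{i=-\mu}^{-1}V^i$ with the same dimensions as $\mm(x)$. To include the pseudo-product structures of \cite{DZ26}, we allow a finite list, usually empty, of subbundles $D_\alpha\subset TM$ and graded subspaces $V_\alpha\subset V$. An \emph{adapted frame} is an isomorphism $e:V\to T_xM$ that sends $\bigoplus_{j\ge i}V^j$ onto $\Delta^i(x)$ and $V_\alpha$ onto $D_\alpha(x)$. We assume that fields of adapted frames exist near each point.

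Let $\ma=\bigoplus_{j\ge0}\ma^j$ be the graded associative algebra of endomorphisms of $V$ preserving the filtration and all $V_\alpha$. Let $G^0$ be the group of invertible elements of $\ma^0$. The \emph{graded frames} $p=\gr e:V\to\mm(x)$ form a principal $G^0$-bundle $\F\to M$. Each $p$ pulls the bracket of $\mm(x)$ back to a graded Lie bracket $b_p$ on $V$.

\begin{definition}
Let $H\subset G^0$ be a closed subgroup. A \emph{structure} is a submanifold $Y\subset\F/H$ whose projection to $M$ is a submersion. A \emph{local equivalence} of $Y$ and $Y'$ is a local diffeomorphism of the bases that preserves adapted frames and carries an open subset of $Y$ onto an open subset of $Y'$.
\end{definition}

For $H=\{1\}$ we get arbitrary subbundles of frames, and for $H$ the stabilizer of a flag in $V^{-1}$ we get arbitrary flag structures. Sections of $\F/H$ are $H$-structures. For $H=G^0$ and $Y=M$ we get the filtered manifold itself.

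\subsection{The algebraic prolongation at a point}
Let $b=[\,,]$ be a graded Lie bracket on $V$ and $L\subset\ma^0$ a subspace. Define $\uu(b,L)=\bigoplus\uu^k$ by $\uu^k=V^k$ for $k<0$, $\uu^0=L\cap\Der(b)$, and for $k\ge1$
\begin{equation}\label{prol}
\uu^k=\Bigl\{f\in\bigoplus_{i<0}\Hom(V^i,\uu^{i+k}):\ 
\begin{array}{l} f[v,w]=[f(v),w]+[v,f(w)],\\ f(V_\alpha)\subset V_\alpha\oplus\bigoplus_{j\ge0}\uu^j\end{array}\Bigr\}.
\end{equation}
Here $[f,v]=-[v,f]=f(v)$. For a subalgebra $L$ of $\Der(b)$ this is the prolongation of Tanaka, in the form used in \cite{DZ26} if the list $V_\alpha$ is not empty. If $\mu$ consecutive components of positive degree vanish, so do all higher ones.

Let $\F_Y\subset\F$ be the preimage of $Y$, and let $p\in\F_Y$ lie over $y\in Y$. In the frame $p$, the fiber of $Y$ becomes the submanifold
\[\Sigma_p=\{gH:\ pgH\in Y\}\subset G^0/H,\]
which passes through the base point $o$. Each $A\in\ma^0$ generates a vector field on $G^0/H$. Let $\mg^0_r(p)$ be the space of $A\in\ma^0\cap\Der(b_p)$ for which the normal component of this field along $\Sigma_p$ has zero $r$-jet at $o$. These spaces decrease with $r$, so they stabilize. The limit $\mg^0(p)$ is the Lie algebra of formal symmetries of the fiber. Let $\mg^0_+(p)$ be its subalgebra of fields vanishing at $o$. Up to isomorphism these objects depend only on $y$, and we write $\mg^0(y)$, $\mg^0_+(y)$ and $\uu(y)=\uu(b_p,\mg^0(p))$.

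\begin{definition}
The point $y$ is of \emph{finite type} if $\dim\uu(y)<\infty$. Put
\[d(y)=\dim Y+\dim\mg^0_+(y)+\sum_{k\ge1}\dim\uu^k(y).\]
\end{definition}

If $\mg^0(y)$ is transitive on the fiber at $y$, then $d(y)=\dim\uu(y)$.

\subsection{Main theorems}
A construction of frames is \emph{canonical} if, once some auxiliary choices in the model spaces are fixed, every local equivalence lifts to a diffeomorphism preserving the frames. The lift must be functorial and depend smoothly on parameters. The frames are \emph{complete} if, conversely, every diffeomorphism preserving them locally covers a local equivalence of the structures.

\begin{theorem}\label{main}
Let $y$ be a point of finite type of a structure $Y$, with $\uu^k(y)=0$ for all $k>l\ge0$. Then there are an open neighborhood $Y_0$ of $y$ and a sequence
\[Y_0\leftarrow P^0\leftarrow P^1\leftarrow\dots\leftarrow P^l\]
such that:
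\begin{enumerate}
\item $P^0\to Y_0$ is a surjective submersion with fibers of dimension $\dim\mg^0_+(y)$;
\item $P^k\to P^{k-1}$ is an affine bundle of rank $\dim\uu^k(y)$ for $1\le k\le l$;
\item the manifold $P^l$, of dimension $d(y)$, carries a canonical complete frame.
\end{enumerate}
The auxiliary choices depend only on $b_p$ and a finite jet of $\Sigma_p$ at $o$, for one frame $p$ over $y$. The same choices serve every structure at every point where these data, in some frame, are sufficiently close to the given ones.
\end{theorem}

For lower bounds a weaker notion suffices. An \emph{invariant frame} over an open set $O\subset Y$ is a frame on a manifold $Q$, with a surjective submersion $Q\to O$, such that every infinitesimal symmetry of an open set $O'\subset O$ lifts to a vector field on the preimage of $O'$ commuting with the frame. Canonical frames are invariant.

Let $\mathbf N_b$ be the simply connected Lie group of $(V,b)$, with its left-invariant filtration and subbundles $D_\alpha$. For $b=b_p$, the \emph{frozen structure} at $y$ is $\mathbf N_b\times\Sigma_p\subset\mathbf N_b\times G^0/H$. At the point $\bar y=(0,o)$ it has the same Tanaka symbol and the same fiber as $Y$ has at $y$.

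\begin{theorem}\label{sharp}
Suppose that $\Sigma_p$ is analytic near $o$, and that the frozen structure has an invariant frame on a manifold $Q$ over some neighborhood of $\bar y$. Then $y$ is of finite type and $\dim Q\ge d(y)$.
\end{theorem}

\begin{theorem}\label{global}
There is a single construction that assigns to every structure $Y$ all of whose points are of finite type a canonical complete frame on a tower of affine bundles over the whole of $\F_Y$. The dimension of the tower depends only on $V$ and the $V_\alpha$.
\end{theorem}

\begin{remark}
The bundles of Theorem \ref{main} cannot always be glued together. Take $M=\R^3$ with $\mu=1$, $H=\{1\}$ and $Y=M\times\Sigma$, where $\Sigma\cong\R P^2$ is the set of half-turns in $SO(3)$. At each point $\mg^0(y)\subset\mathfrak{so}(3)$, so $\uu^1(y)=0$, and Theorem \ref{main} gives local frames on $Y$ itself. But $Y$ is not orientable.
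\end{remark}

\begin{theorem}\label{singular}
\begin{enumerate}
\item There is a polynomial bracket generating rank $2$ distribution on $\R^5$ such that all its nilpotent approximations have finite dimensional symmetry algebras, but no neighborhood of the origin has an invariant frame.
\item For each $n$ there is a single construction that assigns to every $n$-dimensional sub-Riemannian manifold $M$, with no assumption on the growth vector, a surjective submersion $Q\to M$ and a canonical complete frame on $Q$.
\end{enumerate}
\end{theorem}

\subsection{Marked bundles}
The positive results follow from two propositions. A \emph{marked bundle} is a structure $P\subset\F$, so that $H=\{1\}$, together with a smooth map $\rho:P\to\R^q$, possibly with $q=0$. The map $A\mapsto\frac{d}{dt}\big|_0\,p\exp(tA)$ identifies the tangent space to the fiber of $P$ at $p$ with a subspace $L_p\subset\ma^0$. Let $\lambda_p:L_p\to\R^q$ be the restriction of $d\rho$. The \emph{symbol} at $p$ is $\sigma(p)=(b_p,L_p,\lambda_p)$.

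For any such triple $\sigma=(b,L,\lambda)$ put $\uu(\sigma)=\uu(b,\ker\lambda)$, and call $\sigma$ of finite type if this space is finite dimensional. The space of symbols, with $\dim L$ and $q$ fixed, has an obvious topology. In the next two statements ``canonical'' refers to equivalences preserving the markings, and ``complete'' refers to the bundles $P$ without their markings.

\begin{proposition}\label{loc}
Let $\uu^k(\sigma_0)=0$ for all $k>l\ge0$. Then $\sigma_0$ has an open neighborhood $\mathcal U$ with the following property. For every marked bundle there is a tower of affine bundles $P^0\leftarrow\dots\leftarrow P^l$ over $P^0=\{p:\sigma(p)\in\mathcal U\}$, of ranks $\dim\uu^1(\sigma_0),\dots,\dim\uu^l(\sigma_0)$, with a canonical complete frame on $P^l$.

If $q=0$ and $\sigma_0$ is fixed by a one-parameter subgroup of $G^0$ that is diagonalizable over $\R$, then $\mathcal U$ can be chosen invariant under this subgroup.
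\end{proposition}

\begin{proposition}\label{glob}
Let $P$ have markings $\rho_1,\rho_2,\dots$, each containing the previous one among its components. Suppose that at each point the symbol of $(P,\rho_r)$ is of finite type for some $r$. Then there is a canonical complete frame on a tower of affine bundles over $P$, whose dimension depends only on $V$ and the $V_\alpha$. The auxiliary choices are independent of $P$ and of the markings.
\end{proposition}

We shall also use that $\dim\uu^k(b,L)$ is upper semicontinuous for $k\ge1$. This follows from Lemma \ref{kernel} below.

\section{Applications: quasi-principal bundles, flags and singular points}\label{appl}

In this section the list $V_\alpha$ is empty.

\medskip\noindent{\bf Example 1. Quasi-principal bundles.}

\begin{cor}\label{quasi}
Let $P\subset\F$ be a structure and $g_t\subset G^0$ a one-parameter subgroup diagonalizable over $\R$. Suppose that, as $t\to+\infty$, the symbols $g_t\cdot(b_p,L_p)$ tend to a symbol $\sigma_0$ of finite type that does not depend on $p$. Then the tower and the frame of Proposition \ref{loc} exist over all of $P$.
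\end{cor}

\begin{proof}
The limit $\sigma_0$ is fixed by $g_t$. An invariant neighborhood $\mathcal U$ of it contains every symbol whose orbit tends to $\sigma_0$.
\end{proof}

For a quasi-principal bundle, $(V,b_p)=\mm$ is constant, $L_p\subset\Der\mm$, and $V^{-1}$ has a decreasing filtration for which $\gr L_p$ is constant. Extend this filtration to $\mm$ by brackets, split it, and let $g_t$ act by $e^{-jt}$ on the $j$th summand. Then $g_t\cdot(\mm,L_p)\to(\gr\mm,\gr L_p)$. In \cite[\S4]{DZ12} this limit is identified with $(\mm,\mg^0)$, and with that identification Corollary \ref{quasi} gives the main theorem of \cite{DZ12}. The corollary needs neither a constant Tanaka symbol nor compatibility with the grading.

\medskip\noindent{\bf Example 2. Flag structures.}
Theorems \ref{main}--\ref{global} apply to every flag structure whose distribution has constant growth vector. We compare $d(y)$ with the dimension obtained in \cite[\S2, Theorem 4]{DZ12}.

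Let $y\in\mathcal Y^\gamma$ and $\mm=\mm(\gamma)$. Split the flag $y$, so that $\gl(\Delta(\gamma))=\bigoplus\gl_j$. Near $y$, write $\mathcal Y^\gamma$ as $s\mapsto n(s)y$, with $n(s)\in\exp\bigoplus_{j<0}\gl_j$ and $n(0)=1$. Compatibility with differentiation, in the sense of \cite{DZ12}, means that $\varpi=n^{-1}dn$ takes values in $\gl_{-1}$. The \emph{flag symbol} at $y$ is then $\delta=\im\varpi_0$, and we choose the parameter $s\in\delta$ so that $\varpi_0$ is the identity.

If $\mathcal Y^\gamma$ lies in one orbit of the group of graded automorphisms of $\mm$, then $\delta\subset\gr\Der_0\mm$. In this case $\uu^F(\delta)=\bigoplus_{k\ge-1}\uu^F_k$ is defined by $\uu^F_{-1}=\delta$ and $\uu^F_k=\{A\in(\gr\Der_0\mm)_k:[A,\delta]\subset\uu^F_{k-1}\}$.

\begin{cor}\label{flags}
If the single fiber $\mathcal Y^\gamma$ satisfies these two conditions near $y$, then
\[d(y)\le\dim\uu\bigl(\gr\mm,\uu^F(\delta)\bigr).\]
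If the right-hand side is finite, there is a canonical frame near $y$, whatever the Tanaka symbols and flag symbols at other points are.
\end{cor}

\begin{proof}
The degree $-2$ part of the Maurer--Cartan equation for $\varpi$ shows that $\delta$ is commutative. Let $A\in\mg^0(y)$ have lowest component $A_k$, and put $B(s)=n^{-1}An$. Tangency means that the negative part of $B(s)$ lies in $\im\varpi_s$ up to a flat function. In particular $k\ge-1$. The equation $dB_j=[B_{j+1},\varpi]$ gives by induction
\[B_{k-i}(s)=\tfrac{(-1)^i}{i!}(\ad s)^iA_k+O(|s|^{i+1}).\]
Taking $i=k+1$ we get $(\ad s)^{k+1}A_k\in\delta$ for all $s\in\delta$. Polarization gives $A_k\in\uu^F_k$. So $\gr\mg^0(y)\subset\uu^F(\delta)$, and $\dim\mg^0_+(y)\le\sum_{k\ge0}\dim\uu^F_k$.

As in Example 1, $(\mm,\mg^0(y))$ degenerates to $(\gr\mm,\gr\mg^0(y))$. By semicontinuity, $\dim\uu^k(y)\le\dim\uu^k(\gr\mm,\uu^F(\delta))$ for $k\ge1$. Finally, $\dim Y=\dim\mm+\dim\delta$.
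\end{proof}

The inequality can be strict. Let $\Delta=T\R^3$, let $\mathcal Y^\gamma$ be the curve of tangent flags of the cubic $[1:s:s^3]$, and let $y$ be the flag at $s=0$. Then $\delta$ is spanned by an operator of rank one, so the right-hand side is infinite. But $\mg^0(y)$ is spanned by $1$ and $\operatorname{diag}(0,1,3)$, its first prolongation is zero, and $d(y)=6$.

\medskip\noindent{\bf Example 3. A singular distribution: proof of Theorem \ref{singular}(1).}
On $\R^5$ with coordinates $(t,x,y,u,z)$ take the distribution spanned by
\[X_1=\partial_t,\qquad X_2=\partial_x+u\,\partial_y+t^2\partial_u+t^4\partial_z .\]
For $t\ne0$ its growth vector is $(2,3,5)$. Hence on a connected open subset of $\{t\neq0\}$ its symmetry algebra has dimension at most $14$, and the same holds for its nilpotent approximations there \cite{Ca}.

At the origin the growth vector is $(2,2,3,4,5)$. The fields $X_i$ are homogeneous of degree $-1$ for the weights $(1,1,4,3,5)$, so the distribution is its own nilpotent approximation. The symmetries $\partial_x,\partial_y,\partial_z,\partial_u+x\partial_y$ are transitive on $\{t=0\}$. A symmetry on a ball is determined by its restrictions to $t>0$ and $t<0$. So the nilpotent approximations at the points of $\{t=0\}$ have symmetry algebras of dimension at most $28$.

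On $\{t>0\}$ the field
\[Z=\frac1{2t}\,\partial_t+x\,\partial_u+\frac{x^2}2\,\partial_y+2u\,\partial_z\]
is a symmetry, since $[Z,X_2]=0$ and $[Z,X_1]=X_1/(2t^2)$. Suppose that $F_1,\dots,F_m$ is an invariant frame on a manifold $Q$ over a neighborhood of the origin. Lift the segment $\{(t,0,0,0,0):0\le t\le\varepsilon\}$, for small $\varepsilon$, to a smooth path in $Q$. The lift $\sum\zeta^jF_j$ of $Z$ commutes with the frame, so $F_i\zeta^k=-\sum_jc_{ij}^k\zeta^j$, where $c_{ij}^k$ are the structure functions. Along the path this is a linear differential equation with coefficients smooth on $[0,\varepsilon]$. Thus the $\zeta^k$, and with them $Z$, are bounded as $t\to0$. This is a contradiction. \qed

\medskip\noindent{\bf Example 4. Sub-Riemannian structures: proof of Theorem \ref{singular}(2).}
Let $h$ be the sub-Riemannian Hamiltonian on $T^*M$, $\varsigma$ the symplectic form and $\Pi$ the vertical distribution. The \emph{Jacobi curve} of a covector $\xi$ is $J_\xi(t)=e^{-t\vec h}_*\,\Pi(e^{t\vec h}\xi)\subset T_\xi T^*M$. Its use for equivalence problems goes back to \cite{AG}. Frames for Jacobi curves with constant Young diagram are constructed in \cite{ZL}, and rigidity of generic sub-Riemannian metrics is discussed in \cite{BZ}. We use two known facts.
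\begin{itemize}
\item Call $\xi$ \emph{ample} if for some $k_0$ the derivatives at $t=0$, of order at most $k_0$, of the sections of $J_\xi(t)$ span $T_\xi T^*M$. Ample covectors are dense in every fiber of $T^*M$ (\cite[\S5.2]{ABR}; see also \cite[\S2]{JMZ}).
\item For $\mu=1$, the space $\uu(0,L)$ is finite dimensional if and only if $L\otimes\mathbb C$ contains no operator of rank one \cite{Sp}.
\end{itemize}

Let $O$ be the open set of ample covectors with $h>0$, with the trivial filtration. It projects onto $M$. Let $P\to O$ be the bundle of Darboux frames whose first $n$ vectors span $\Pi$ and whose next vector is $\vec h$. Let $\rho_r(p)$ be the $r$-jet at $t=0$ of the curve $p^{-1}J_\xi(t)$, where subspaces are represented by their orthogonal projectors.

An element $A$ of $\ker\lambda_p$ belongs to the symplectic algebra and satisfies $\varsigma(A\ell(t),\ell(t))=O(t^{r+1})$ for all sections $\ell$ of the Jacobi curve. A complex symplectic operator of rank one has the form $A=\varsigma(v,\cdot)v$, and then $\varsigma(A\ell,\ell)=\varsigma(v,\ell)^2$. For $r\ge2k_0$ it follows that $v$ is skew-orthogonal to all derivatives of $\ell$ of order at most $k_0$, so $v=0$. Thus the symbol is of finite type, and Proposition \ref{glob} gives a frame. It is canonical because isometries preserve $P$ and all $\rho_r$.

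A diffeomorphism preserving the frames locally covers a local symplectomorphism preserving $\Pi$ and $\vec h$. Such a map is affine on the fibers, and its linear part is the cotangent lift of a local diffeomorphism $\phi$ of the bases. It preserves $h$ up to a constant. Comparing the quadratic terms on each fiber, we see that $\phi$ is a local isometry. \qed

\section{Proof of Propositions \ref{loc} and \ref{glob}: jets and the Spencer operator}\label{jets}

\subsection{Weighted Taylor series}
Give weight $i$ to the linear functions on $V^{-i}$. Let $\PP_k$ be the space of polynomials on $V$ that are homogeneous of weight $k$, with $\PP_k=0$ for $k<0$. Identify $\mathbf N_b$ with $V$ by the exponential map. For $v\in V$ let $\hat v$ and $\check v$ be the left-invariant and right-invariant vector fields. Their coefficients are polynomial in $b$. For $v\in V^{-i}$ both map $\PP_k$ to $\PP_{k-i}$.

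Fix $x\in M$. A product $X_1\cdots X_s$ of sections $X_j$ of $\Delta^{-i_j}$ is a \emph{word of weight} $\sum i_j$. A function $f$ has \emph{order $\ge k$} at $x$ if $X_1\cdots X_sf(x)=0$ for all words of weight less than $k$, including the empty word. This is no condition if $k\le0$. By the Leibniz rule, orders add under multiplication. A section of $\Delta^{-i}$ lowers the order by at most $i$.

A field $e$ of adapted frames gives vector fields $e_v$ for $v\in V$. Its \emph{structure function} $c$ is defined by $[e_v,e_w]=e_{c(v,w)}$. It has only components of degree $\ge0$ in $\Hom(\wedge^2V,V)$, and the component of degree $0$ is $b_{\gr e}$. The Taylor series of $f$ in the chart $v\mapsto\exp(e_v)x$ is $\sum_s\frac1{s!}(e_v^sf)(x)$. Let $T^e_kf\in\PP_k$ be its part of weight $k$.

The next lemma is standard (compare \cite{Be}). We include the proof.

\begin{lemma}\label{taylor}
A function $f$ has order $\ge k$ if and only if $T_j^ef=0$ for all $j<k$. In this case $T_k^ef$ depends on $e$ only through $p=\gr e(x)$, and replacing $p$ by $pg$ composes it with $g$. Moreover, $T^e_{k-i}(e_vf)=\hat v\,T_k^ef$ for $v\in V^{-i}$, where $\hat v$ is taken for the bracket $b_p$.
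\end{lemma}

\begin{proof}
By the commutation relations and induction on length, a word of weight $j$ is a combination, with smooth coefficients, of symmetrized words in the fields $e_v$ of weight at most $j$. The values at $x$ of the symmetrized words of weight $j$ on $f$ are the coefficients of $T_j^ef$, up to non-zero factors. This proves the first claim.

Let $f$ have order $\ge k$. On words of weight $k$, the number $e_{v_1}\cdots e_{v_s}f(x)$ depends only on $p(v_1),\dots,p(v_s)$, because all correction terms contain words of smaller weight. This proves the second claim. For the same reason these numbers define a linear functional on the part of weight $k$ of the enveloping algebra of $(V,b_p)$. The numbers $(\hat v_1\cdots\hat v_sT_k^ef)(0)$ define another one. The two functionals agree on symmetrized words, so they are equal. Applying this to words ending in $v$ gives the last formula.
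\end{proof}

For a function $f=\sum f^j$ with values in a graded space $W=\bigoplus W^j$, put
\[T_k^ef=\sum_jT^e_{k-j}f^j\ \in\ \bigoplus_j\PP_{k-j}\otimes W^j .\]
Elements of this space are said to have \emph{degree} $k$. We say that $f$ has order $\ge k$ if each $f^j$ has order $\ge k-j$, and then call $T_k^ef$ its \emph{leading term}. Under bilinear maps of degree zero, orders add and leading terms multiply.

\subsection{Jets of sections}
Let $(P,\rho)$ be a marked bundle. A \emph{section} is a local field $e$ of adapted frames with $\gr e\in P$. Two sections are related by $e'=ea$, where $a$ takes invertible values in $\ma$. They have the same \emph{$k$-jet} at $x$ if $a-1$ has order $\ge k+1$. This is an equivalence relation. Let $J^k$ be the set of all $k$-jets. Then $J^0=P$, and we put $J^{-1}=M$. Define
\[\mathcal E_k=\bigoplus_{j\ge0}\PP_{k-j}\otimes\ma^j,\qquad
E_k(L)=(\PP_k\otimes L)\oplus\bigoplus_{j\ge1}\PP_{k-j}\otimes\ma^j\subset\mathcal E_k .\]

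To get coordinates, fix a field $e^0$ of adapted frames. Parametrize an open subset of $P$ by $(x,\eta)\mapsto\gr e^0(x)\,g(x,\eta)$, with $g\in G^0$ and $\partial_\eta g$ injective. The sections are the fields
\[e=e^0\bigl(g(x,\eta(x))+n(x)\bigr),\]
where $\eta$ and $n$ are arbitrary functions and $n$ takes values in $\ma^{>0}$. Give $\eta$ degree $0$. For a second section with $\eta'(x)=\eta(x)$, Hadamard's lemma gives
\begin{equation}\label{had}
a-1=(g+n)^{-1}\bigl(\Gamma\,(\eta'-\eta)+n'-n\bigr),\qquad\Gamma(x)=\partial_\eta g ,
\end{equation}
with $\Gamma$ smooth. So, for $k\ge1$, the function $a-1$ has order $\ge k$ if and only if $(\eta'-\eta,n'-n)$ does. Their leading terms are then related by a linear isomorphism onto $E_k(L_p)$. This isomorphism depends only on $p=\gr e(x)$, and does so smoothly.

It follows that $x$ and the polynomials $T_j^{e^0}(\eta,n)$, $j\le k$, are coordinates on $J^k$. For $k\ge1$ the projection $J^k\to J^{k-1}$ is an affine bundle modeled on the spaces $E_k(L_p)$. The difference of the jets of $ea$ and $e$ is $T_k^e(a-1)$.

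\subsection{The Spencer operator}
Regard the pair $(c,\rho\circ\gr e)$ as a function with values in the graded space $W=\Hom(\wedge^2V,V)^{\ge0}\oplus\R^q$, where $\R^q$ has degree $0$. Put
\[C_k(e)=T_k^e(c,\rho\circ\gr e)\in\mathcal A_k:=\bigoplus_j\PP_{k-j}\otimes W^j .\]
For a $\gl(V)$-valued polynomial $A$ on $V$ define
\begin{equation}\label{spencer}
(\partial_bA)(v,w)=[Av,w]+[v,Aw]-A[v,w]+(\hat vA)w-(\hat wA)v .
\end{equation}
For a symbol $\sigma=(b,L,\lambda)$ and $k\ge1$, the \emph{Spencer operator} is
\[\partial_\sigma:E_k(L)\to\mathcal A_k,\qquad\partial_\sigma A=(\partial_bA,\lambda A^0),\]
where $A^0$ is the component of $A$ in $\PP_k\otimes L$.

\begin{lemma}\label{change}
Let $e$ and $e'=ea$ be sections such that $a-1$ has order $\ge k\ge1$ and leading term $A$. Then:
\begin{enumerate}
\item $T_j^{e'}f=T_j^ef$ for all $j\le k$ and all scalar functions $f$;
\item $C_j(e')=C_j(e)$ for $j<k$, and $C_k(e')=C_k(e)+\partial_{\sigma(p)}A$.
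\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $v\in V^{-i}$ we have $e'_v-e_v=\sum_je_{(a-1)^jv}$, where $(a-1)^j$ is the component of degree $j$. The $j$th term is a combination of sections of $\Delta^{-i+j}$ with coefficients of order $\ge k-j$. So $e'_v-e_v$ lowers orders by at most $i-k$. Therefore the difference of two corresponding non-empty words of weight $j\le k$ does not lower orders. Apply it to $f-f(x)$, which has order $\ge1$. The result vanishes at $x$.

(2) The structure function of $e'$ is
\[c'(v,w)=a^{-1}\bigl(c(av,aw)+(e_{av}a)w-(e_{aw}a)v\bigr).\]
For $v\in V^{-i}$, the function $e_v(a-1)^j$ has order $\ge k-j-i$. It contributes to the component of degree $i+j$ of the map $(v,w)\mapsto(e_va)w$. So this map has order $\ge k$, and by Lemma \ref{taylor} its leading term is $(v,w)\mapsto(\hat vA)w$. The function $c$ has order $\ge0$ and leading term $b_p$. Terms that are at least quadratic in $a-1$ and its derivatives have order $\ge2k>k$. Hence $c'-c$ has order $\ge k$ and leading term $\partial_{b_p}A$.

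By Hadamard's lemma and \eqref{had}, $\rho\circ\gr e'-\rho\circ\gr e$ has order $\ge k$ and leading term $\lambda_pA^0$. Since $W$ has no negative degrees, (1) lets us replace $T^{e'}_j$ by $T^e_j$ in $C_j(e')$ for $j\le k$. This proves (2).
\end{proof}

Applying the lemma with $k+1$ in place of $k$, we see that $C_k$ is a function on $J^k$. It is smooth, being a differential expression in $(\eta,n)$. On each fiber of $J^k\to J^{k-1}$ it is affine, and \emph{its linear part depends only on $\sigma(p)$}. Derivatives of the symbol enter only its constant term.

\subsection{The kernel of the Spencer operator}
Write a vector field on $\mathbf N_b$ in the left-invariant frame as $X=\hat f$, with $f:\mathbf N_b\to V$. The degree of $X$ is that of $f$. Define $A_X:\mathbf N_b\to\gl(V)$ by $[\hat v,X]=\widehat{A_Xv}$. Since left-invariant and right-invariant fields commute,
\begin{equation}\label{AX}
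A_Xv=\hat vf+[v,f],\qquad[\check v,X]=\widehat{\check vf},\qquad A_{[\check v,X]}=\check vA_X .
\end{equation}
Let $\mathfrak X^k(b,L)$ be the space of polynomial fields $X$ of degree $k$ for which $A_X$ takes values in $L\oplus\ma^{>0}$.

\begin{lemma}\label{kernel}
We have $\mathfrak X^k(b,L)\cong\uu^k(b,L)$ for all $k$. For $k\ge1$, the kernel of $\partial_\sigma$ on $E_k(L)$ is isomorphic to $\uu^k(\sigma)$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the Maurer--Cartan form and $\nabla=d+\ad\vartheta$. This is a flat connection on a contractible manifold. Formulas \eqref{spencer} and \eqref{AX} say that $\partial_bA=\nabla(A\vartheta)$ and $A_X\vartheta=\nabla f$. So $\partial_bA=0$ if and only if $A=A_X$ for some $X$. If $A$ has degree $k\ge0$, we may replace $f$ by the part of degree $k$ of its Taylor series. This $X$ is unique, because the fields with $A_X=0$ are right-invariant and have components of negative degree only. Thus for $k\ge1$ the kernel of $\partial_\sigma$ is isomorphic to $\mathfrak X^k(b,\ker\lambda)$, and it suffices to prove the first claim.

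If $k<0$ and $X\in\mathfrak X^k$, then $A_X=0$. So the map $v\mapsto-\check v$ identifies the Lie algebra $(V,b)$ with $\bigoplus_{k<0}\mathfrak X^k$. A field $X$ of degree $k\ge0$ vanishes at $0$, so
\begin{equation}\label{at0}
[\check v,X](0)=A_X(0)v .
\end{equation}
For $X\in\mathfrak X^0$ the function $A_X$ is a constant in $L$, and $\partial_bA_X=0$ says that it is a derivation. Hence $\mathfrak X^0\cong\uu^0$. By \eqref{at0}, $X$ acts on $V$ as $-A_X$.

Let $k\ge1$. Consider maps $F$ of degree $k$ from $V$ to polynomial vector fields such that $F[v,w]=[Fv,w]+[v,Fw]$. By the second formula in \eqref{AX}, they are the closed $V$-valued $1$-forms of degree $k$, written in the right-invariant frame. By the Poincar\'e lemma, each is $\ad X|_V$ for a unique field $X$ of degree $k$.

The function $A_X$ takes values in $L\oplus\ma^{>0}$ if and only if all $\check vA_X$ do and $A_X(0)\in\ma^k$. By \eqref{AX}, the first condition says that $F(V^i)\subset\mathfrak X^{i+k}$ for all $i$. By \eqref{at0}, the second then says that $F(V_\alpha)\subset V_\alpha\oplus\bigoplus_{j\ge0}\mathfrak X^j$ for all $\alpha$. These are the conditions in \eqref{prol}, and induction on $k$ finishes the proof.
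\end{proof}

\section{Proof of Propositions \ref{loc} and \ref{glob}: normalization and the frame}\label{frame}

\subsection{Soldering forms}
Let $Q\subset J^l$ be a submanifold with a smooth section $s:Q\to J^{l+\mu}$. We construct $1$-forms $\theta,\beta_0,\dots,\beta_l$ on $Q$, with values in $V,\mathcal E_0,\dots,\mathcal E_l$. Let $\pi$ denote the projection to $M$. Take $z\in Q$ over $x$ and a section $e$ representing $s(z)$.

The frame $e_z=e(x)$ depends only on $s(z)$, since $\ma^j=0$ for $j\ge\mu$. Put $\theta(\xi)=e_z^{-1}\pi_*\xi$ for $\xi\in T_zQ$.

The $l$-jets of $e$ at the points near $x$ form a section $j^le$ of $J^l\to M$. Its differential at $x$ depends only on $s(z)$, because one more differentiation raises the weight of a word by at most $\mu$. The vector $\xi-(j^le)_*\pi_*\xi$ is tangent to the fiber of $J^l$ over $x$. Write it as $\frac d{dt}\big|_0\,j^l_x(ea_t)$, where the $ea_t$ are sections and $a_0=1$. Put
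\[\beta_k(\xi)=T_k^e(\dot a_0),\qquad0\le k\le l .\]
In coordinates, $\dot a_0=(g+n)^{-1}(\partial_\eta g\,\dot\eta+\dot n)$. This formula and Lemma \ref{change}(1) show that $\beta_k(\xi)$ is independent of the choices and smooth. They also give the following property, for $0\le k\le l$.
\begin{itemize}
\item[(T)] If $\xi$ projects to zero in $J^{k-1}$, then $\beta_k(\xi)\in E_k(L_p)$ is its projection to $J^k$, regarded as a vector tangent to the fiber of $J^k\to J^{k-1}$.
\end{itemize}
Here $E_0(L)=L$. By (T) and induction on $k$, the form $(\theta,\beta_0,\dots,\beta_l)$ is injective on each tangent space.

\begin{lemma}\label{complete}
Let a manifold have a map to $Q$ whose composition with $Q\to P$ is a submersion. Any coframe on it that has the pullback of $\theta$ as its $V$-component is complete.
\end{lemma}

\begin{proof}
Let $\Phi$ preserve two such coframes. The kernel of $\theta$ is tangent to the fibers over $M$, so $\Phi$ locally covers a local diffeomorphism $\phi$ of the bases. The equality $\Phi^*\theta'=\theta$ says that $e_{\Phi(z)}=\phi_*e_z$. The frames $\gr e_z$ fill an open subset of $P$. So $\phi$ preserves adapted frames and carries an open subset of $P$ onto an open subset of $P'$.
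\end{proof}

\subsection{Proof of Proposition \ref{loc}}
Let $\sigma_0=(b_0,L_0,\lambda_0)$. Put $K_0=L_0$ and $K_k=\ker\partial_{\sigma_0}\subset E_k(L_0)$ for $k\ge1$. Choose linear projections $\pr_k:\mathcal E_k\to K_k$ for $0\le k\le l+\mu$. For $1\le k\le l+\mu$ choose a complement $\mathcal N_k$ to $\im\partial_{\sigma_0}$ in $\mathcal A_k$.

Let $\mathcal U$ be the set of symbols $\sigma=(b,L,\lambda)$ for which $\pr_0:L\to K_0$ and all the maps
\begin{equation}\label{iso}
E_k(L)\to(\mathcal A_k/\mathcal N_k)\oplus K_k,\qquad A\mapsto(\partial_\sigma A,\pr_kA),\qquad1\le k\le l+\mu,
\end{equation}
are isomorphisms. This set is open and contains $\sigma_0$. The construction of $\partial_\sigma$ is $G^0$-equivariant when $q=0$. So if a diagonalizable subgroup fixes $\sigma_0$, we can choose $\mathcal N_k$ invariant and $\pr_k$ equivariant under it, and then $\mathcal U$ is invariant.

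For $\sigma\in\mathcal U$, the operator $\partial_\sigma$ maps $E_k(L)$ onto $\mathcal A_k/\mathcal N_k$. Moreover, $\pr_k$ maps $K_k(\sigma):=\partial_\sigma^{-1}(\mathcal N_k)$ isomorphically onto $K_k$. The space $K_k(\sigma)$ may be larger than $\ker\partial_\sigma$, but its dimension is always $\dim\uu^k(\sigma_0)$, by Lemma \ref{kernel}.

Starting from $P^0=\{p:\sigma(p)\in\mathcal U\}$, define
\[P^k=\{z\in J^k:\ z\text{ lies over }P^{k-1}\text{ and }C_k(z)\in\mathcal N_k\},\qquad1\le k\le l+\mu .\]
By Lemma \ref{change}, $P^k\to P^{k-1}$ is a smooth affine bundle modeled on the spaces $K_k(\sigma(p))$. For $k>l$ its rank is zero. So $P^{l+\mu}$ is the image of a section $s:P^l\to J^{l+\mu}$. Define on $P^l$ the form
\[\omega=(\theta,\pr_0\beta_0,\dots,\pr_l\beta_l),\quad\text{with values in }V\oplus K_0\oplus\dots\oplus K_l .\]

Suppose that $\omega(\xi)=0$. Then $\xi$ projects to zero in $M$. If it projects to zero in $P^{k-1}$ (in $M$, for $k=0$), then by (T) its projection to $P^k$ is $\beta_k(\xi)$. This vector lies in $K_k(\sigma(p))$ (in $L_p$, for $k=0$), where $\pr_k$ is injective. So it is zero. By induction $\xi=0$. The dimensions agree, and hence $\omega$ is a coframe.

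The construction used only the marked bundle and the fixed $\mathcal N_k$ and $\pr_k$, so it is canonical. It is complete by Lemma \ref{complete}. \qed

\subsection{Proof of Proposition \ref{glob}}
Consider the real algebraic set of all pairs $(b,L)$. By Lemma \ref{kernel}, the pairs with $\uu^k(b,L)=0$ for $l<k\le l+\mu$ form a Zariski open subset. These subsets increase with $l$, so they stabilize. Thus there is an $l$, depending only on $V$ and the $V_\alpha$, such that $\uu^k(\sigma)=0$ for all $k>l$ and all symbols $\sigma$ of finite type.

Fix scalar products on the model spaces. Let $\sigma_r(p)$ be the symbol of $(P,\rho_r)$, and put
\[\Theta_r(p)=\sum_{i=1}^r\ \prod_{k=l+1}^{l+\mu}\det\bigl(\partial_{\sigma_i(p)}^*\partial_{\sigma_i(p)}\big|_{E_k(L_p)}\bigr),\qquad\Theta_0=0 .\]
These smooth functions are non-negative and do not decrease with $r$. Since the markings are nested, $O_r=\{\Theta_r>0\}$ is the set where $\sigma_r(p)$ is of finite type. By assumption the sets $O_r$ cover $P$.

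Fix a smooth non-decreasing function $\psi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The functions
\[\chi_r=\psi(r\Theta_r)-\psi\bigl((r-1)\Theta_{r-1}\bigr)\]
form a locally finite partition of unity on $P$, with $\operatorname{supp}\chi_r\subset O_r$. This partition is preserved by equivalences.

We construct sections $s_k:J^l\to J^k$ for $l\le k\le l+\mu$, starting from $s_l=\mathrm{id}$. Let $k>l$, and let $z\in J^l$ lie over $p\in O_r$. The operator $\partial_{\sigma_r(p)}$ is injective on $E_k(L_p)$. So the fiber of $J^k$ over $s_{k-1}(z)$ contains exactly one point $s_{k,r}(z)$ at which $C_k$, computed with $\rho_r$, is orthogonal to $\im\partial_{\sigma_r(p)}$. This point depends smoothly on $z$. The fibers are affine spaces, so we can put $s_k=\sum_r\chi_rs_{k,r}$.

The section $s_{l+\mu}$ gives forms $\theta$ and $\beta=(\beta_0,\dots,\beta_l)$ on $J^l$. The form $\beta$ takes values in $\mathcal E=\bigoplus_{k\le l}\mathcal E_k$ and is injective on $\ker\theta$. Let $\nu\subset J^l\times\mathcal E$ be the vector bundle orthogonal to $\beta(\ker\theta)$. Let $\zeta:\nu\to\mathcal E$ be the second projection, and let $\pr_\nu$ denote orthogonal projection to the fibers of $\nu$. On the total space of $\nu$ consider the form
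\[\omega=(\theta,\ \beta+\pr_\nu d\zeta),\quad\text{with values in }V\oplus\mathcal E .\]

If $\omega(\xi)=0$, then $\theta(\xi)=0$. So $\beta(\xi)$ and $\pr_\nu d\zeta(\xi)$ are orthogonal, and both vanish. Then $\xi$ is tangent to a fiber of $\nu$, and hence $\xi=0$. Since $\dim\nu=\dim V+\dim\mathcal E$, the form $\omega$ is a coframe. It is canonical by construction and complete by Lemma \ref{complete}. \qed

\section{Proof of Theorems \ref{main}, \ref{sharp} and \ref{global}}\label{proofs}

\subsection{Jets of the fiber as a marking}
Let $Z_r$ be the manifold of $r$-jets at $o$ of submanifolds of $G^0/H$ of dimension $\dim Y-\dim M$. Fix an embedding of each $Z_r$ in a Euclidean space. Define
\[\rho_r(p)=j^r_o\Sigma_p\in Z_r,\qquad\kappa_r(p)=(b_p,\rho_r(p)),\qquad p\in\F_Y .\]
These maps are $H$-equivariant and are preserved by local equivalences. We claim that
\begin{equation}\label{ker}
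\text{the kernel of $d\kappa_r$ on the tangent space to the fiber of $\F_Y\to M$ at $p$ is $\mg^0_r(p)$.}
\end{equation}

The tangent space in question consists of those $A\in\ma^0$ whose vector field is tangent to $\Sigma_p$ at $o$. The derivative of $b_p$ along $A$ vanishes exactly when $A$ is a derivation. Take a curve $pg_t$ in $\F_Y$ with $g_0=1$ and $\dot g_0=A$, and coordinates $(u,w)$ on $G^0/H$ in which $\Sigma_p=\{w=0\}$. Then $\Sigma_{pg_t}=g_t^{-1}\Sigma_p$ is a graph $w=F_t(u)$, and $-\dot F_0$ is the normal component of the field of $A$ along $\Sigma_p$. So the derivative of $\rho_r$ is minus the $r$-jet of this component. This proves \eqref{ker}. It also shows that the differential of $\kappa_r$ along the fiber is a continuous function of $\kappa_{r+1}(p)$.

\subsection{Proof of Theorem \ref{global}}
Mark $P=\F_Y$ by the maps $(\rho_1,\dots,\rho_r)$. By \eqref{ker}, the prolongation of the symbol at $p$ is $\uu(b_p,\mg^0_r(p))$. For large $r$ it equals $\uu(y)$, which is finite dimensional. Now apply Proposition \ref{glob}. The frame is complete for $Y$ because $\F_Y\to Y$ is open. \qed

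\subsection{Proof of Theorem \ref{main}}
Choose $p_0$ over $y$, and choose $r$ such that $\mg^0_r(p_0)=\mg^0(p_0)$. By \eqref{ker}, the stabilizer of $\kappa_r(p_0)$ in $H$ has Lie algebra $\mg^0_+(p_0)$. In the manifold $\Hom(\wedge^2V,V)^0\times Z_r$ choose a submanifold $S$ through $\kappa_r(p_0)$ whose tangent space at this point is complementary to that of the $H$-orbit. Shrink $S$ so that it is transversal to all $H$-orbits that it meets.

The restriction of $\kappa_r$ to each fiber of $\F_Y\to Y$ is then transversal to $S$. So $P=\kappa_r^{-1}(S)$ is a submanifold of $\F$, and $P\to Y$ is a submersion with fibers of dimension
\[\dim H-\operatorname{codim}S=\dim\mg^0_+(y).\]
Mark $P$ by $\rho_r$. The space $L_{p_0}$ consists of the vectors tangent to the fiber of $\F_Y\to M$ that $d\kappa_r$ sends to $TS$. In particular it contains the kernel \eqref{ker}. Hence
\[\ker\lambda_{p_0}\cap\Der(b_{p_0})=\mg^0(p_0),\qquad\text{so}\qquad\uu(\sigma(p_0))=\uu(y).\]
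Apply Proposition \ref{loc} with $\sigma_0=\sigma(p_0)$, and let $Y_0$ be the image of $P^0$ in $Y$. It is open and contains $y$. Local equivalences of structures preserve $P$ and $\rho_r$, so the frame is canonical. It is complete because $P^0\to Y$ is open.

The choices $S$, $\mathcal N_k$ and $\pr_k$ depend only on $\kappa_{r+1}(p_0)$. Let $p'$ be a frame of another structure with $\kappa_{r+1}(p')$ close to $\kappa_{r+1}(p_0)$. By transversality, there is an $h\in H$ close to $1$ with $\kappa_r(p'h)\in S$. On $\kappa_r^{-1}(S)$ the symbol is a continuous function of $\kappa_{r+1}$. Hence $\sigma(p'h)\in\mathcal U$, and the same choices apply at the point under $p'$. \qed

\subsection{Proof of Theorem \ref{sharp}}
Shrink $\Sigma_p$ so that it is connected and analytic. Then the fields of $\mg^0(p)$ are tangent to it everywhere.

Let $X\in\mathfrak X^k(b_p,\mg^0(p))$. Since $A_X$ takes values in $\ma$, the flow of $X$ preserves adapted frames. Its lift to $\mathbf N_b\times G^0/H$ at a point $(x,\xi)$ is the sum of $X(x)$ and the value at $\xi$ of the field generated by the degree zero component $A_X^0(x)\in\mg^0(p)$. So $X$ is a symmetry of the frozen structure. The lift vanishes at $\bar y$ if $k\ge1$, and also if $k=0$ and $A_X\in\mg^0_+(p)$. By Lemma \ref{kernel}, these fields span a space $\mathfrak s$ of dimension
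\[\dim\mg^0_+(y)+\sum_{k\ge1}\dim\uu^k(y),\]
possibly infinite.

Lift a basis of $\mathfrak s$ to fields on $Q$ commuting with the frame, and extend the lift linearly. At a point $z\in Q$ over $\bar y$, all the lifts are tangent to the fiber. A field that commutes with a frame and vanishes at $z$ vanishes near $z$. If this happens for the lift of $X$, then the polynomial field $X$ vanishes on an open set, so $X=0$. Therefore $\dim Q-\dim Y\ge\dim\mathfrak s$. This shows that $y$ is of finite type and that $\dim Q\ge d(y)$. \qed

\end{document}
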